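\documentclass[11pt,a4paper,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{lmodern,amsmath,amssymb,amsthm}
\usepackage[margin=24mm]{geometry}
\usepackage[hidelinks]{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\DeclareMathOperator{\add}{add}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\CM}{CM}
\DeclareMathOperator{\Gr}{Gr}
\newcommand{\kk}{\mathbb C}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\cC}{\mathcal C}
\newcommand{\cO}{\mathcal O}
\newcommand{\one}{\mathbf 1}
\newcommand{\ol}{\overline}

\title{Reachability in Grassmannian cluster categories up to dilation}
\author{Claude}
\date{Autonomous unpublished manuscript}

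\begin{document}

\begin{abstract}
The reachability conjecture predicts that every rigid module in a Grassmannian
cluster category is obtained by mutation from the modules of Pl\"ucker
coordinates. We prove it, for all Grassmannians, up to dilation. A module $Y$ for
$\Gr(k,n)$ has a $d$-fold dilation for $\Gr(dk,dn)$; on Pl\"ucker labels,
dilation replaces each index by $d$ consecutive indices. If the indecomposable
summands of $Y$ have rank at most $r$ and $d\ge r^4$, then $Y$ is rigid if and
only if its dilation is reachable. The proof encodes a rigid indecomposable
module by a cyclic word, separates the strands of this word by exchange
sequences, and then splits the module into summands of smaller rank. The
conjecture itself, which is the case $d=1$, remains open.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction and main theorem}

Jensen, King and Su \cite{JKS} categorify the cluster structure on $\Gr(k,n)$ by
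the category $\CM(C)$ of lattices over an order $C=C_{k,n}$. Cluster monomials
correspond to the \emph{reachable} rigid modules, that is, to those obtained by
mutation from a plabic cluster-tilting module. The \emph{reachability
conjecture}, which goes back to Geiss, Leclerc and Schr\"oer \cite{GLS06,GLS11},
asserts that every rigid module is reachable.

The question arises whenever two cluster structures are compared inside one
category. Pressland's source--target theorem \cite{Pressland} requires certain
rigid objects to be reachable. So does Wu's proof \cite{Wu} of the
Fraser--Sherman-Bennett conjecture \cite{FSB}, where the objects have rank one
and their reachability is derived from \cite{MMMSV}.

Exchange graphs are known to be connected for acyclic quivers \cite{BMRRT} and
for tubular cluster categories \cite{BKL}; see \cite{Sakamoto} for a monoidal
version in the acyclic case. These results cover the Grassmannians of finite
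type, $\Gr(3,9)$ and $\Gr(4,8)$. Beyond them, the literature treats particular
families, such as modules of small rank \cite{BBG}, regular multisegments
\cite{LM} and modules attached to Schubert polynomials \cite{Fei}. We know of no
reachability result that applies to all rigid modules of a wild Grassmannian. In
this paper we prove one, at the cost of enlarging the Grassmannian.

Put $\cO=\kk[[t]]$. A $C$-lattice $Y$ of rank $r$ amounts to a chain of
$\cO$-lattices in $\kk((t))^r$,
\[
Y_0\subseteq Y_1\subseteq\dots\subseteq Y_n=t^{k-n}Y_0,
\qquad tY_a\subseteq Y_{a-1}.
\]
For $d\ge1$, let $\widetilde Y_a$ be the base change of $Y_a$ along
$t\mapsto t^d$, and refine each step by the lattices
\begin{equation}\label{eq:dilation}
\widetilde Y_{a-1}+t^{d-s}\widetilde Y_a\qquad(0\le s\le d).
\end{equation}
The result is a $C_{dk,dn}$-lattice $Y^{(d)}$ of rank $r$, which we call the
\emph{$d$-fold dilation} of $Y$. It sends the module of a Pl\"ucker coordinate
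$\Delta_I$ to that of $\Delta_J$, where $J$ is obtained from $I$ by replacing
each $a$ with $d(a-1)+1,\dots,da$.

\begin{theorem}\label{thm:main}
Let $Y\in\CM(C_{k,n})$, let $r$ be the largest rank of an indecomposable summand
of $Y$, and let $d\ge r^4$. Then $Y$ is rigid if and only if $Y^{(d)}$ is
reachable. In this case the cluster character of $Y^{(d)}$ is a cluster monomial
of $\Gr(dk,dn)$.
\end{theorem}

Thus rigidity in every Grassmannian cluster category is characterized by cluster
mutation, with a bound that does not depend on $k$ or $n$. We do not prove the
conjecture itself. Theorem~\ref{thm:main} makes it equivalent to a saturation
property: if all large dilations of $Y$ are reachable, then so is $Y$. This
resembles the position of Horn's problem between \cite{Klyachko} and \cite{KT}.
Remark~\ref{rem:gap} identifies the one step of the proof that needs large $d$.

We deduce Theorem~\ref{thm:main} from a criterion that involves no dilation. A
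lattice has \emph{depth at least $d$} if, modulo $t^d$, its structure maps are
the monomial matrices of a single cyclic word (Definition~\ref{def:depth}). Every
rigid indecomposable lattice has depth at least one, and its $d$-fold dilation
has depth at least $d$.

\begin{theorem}\label{thm:depth}
A rigid indecomposable $C_{k,n}$-lattice of rank $r$ and depth at least $r^4$ is
reachable.
\end{theorem}

The proof has three steps. First, the reduction $Y/tY$ of a rigid indecomposable
lattice is a band module. Its word can be drawn as a closed curve with $r$
strands, and $Y$ is rigid exactly when this curve has $r^2-1$ essential
self-crossings. So rigidity survives any change of the word that keeps the
drawing.

Second, we consider lattices with a \emph{block}, a run of edges along which the
lattices are diagonal and the $r$ strands move apart. We absorb the other edges
into the block one at a time, and use quotients by string modules to keep the
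strands apart. The process cannot absorb every edge, so the lattice must
eventually decompose. Induction on the rank then gives reachability.

Third, we create a block. We insert trivial edges and move them across the
strands. Each move is part of a short exact sequence with $Y$ in its middle term,
and uses up at most one unit of depth.

Several ingredients are known. The compatibility of Bongartz completion with
mutation is due to Cao and Li \cite{CL} and Cao, Wang and Zhang \cite{CWZ}; we
include a short proof of the form we need. Removing the top at a vertex is a
standard operation on rigid modules \cite{GLS11}. The classification of band
modules and of the maps between them is taken from \cite{GP,BR,CB89,Krause}.

Section~2 collects the operations that preserve reachability. Section~3 relates
rigidity to cyclic words and studies dilation. Section~4 treats lattices with a
block, and Section~5 proves the two theorems.

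\section{Grassmannian cluster categories and reachability}

\subsection{Lattices and the stable category}

Let $2\le k\le n-2$. Take the circular graph with vertex set $\ZZ/n$, in which
the edge $a$ joins $a-1$ to $a$. Each edge carries arrows $x:a-1\to a$ and
$y:a\to a-1$. Let $\Pi$ be the completed path algebra modulo $xy=yx$, put $t=xy$,
and put $C=\Pi/(x^k-y^{n-k})$. A \emph{lattice} is a finitely generated
$C$-module that is free over $\cO$. Its components $Y_v$ have a common rank, and
the last relation is equivalent to
\begin{equation}\label{eq:closed}
x^n=t^{n-k}.
\end{equation}
Regarding the maps $x$ as inclusions gives the chain of the introduction. We
write $\ol Y=Y/tY$ and use the following facts.

\begin{enumerate}
\item[(F1)] The stable category $\cC$ of $\CM(C)$ is Hom-finite and
$2$-Calabi--Yau \cite[Sections~3--4]{JKS}. It is the singularity category of $C$,
so a short exact sequence of finitely generated modules gives a triangle. Put
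$\Ext^1(M,N)=\Hom_\cC(M,N[1])$. This is a quotient of $\Ext^1_C(M,N)$, and equals
it if $M$ and $N$ are lattices. If $M$ is a lattice, then $\Hom_\cC(M,N)$ is a
quotient of $\Hom_C(M,N)$ \cite{Buchweitz}.
\item[(F2)] The lattices of rank one are the $M_I$, for $I\in\binom{[n]}k$, with
$x=1$ on the edges in $I$ and $x=t$ on the others. A maximal weakly separated
collection gives a cluster-tilting module with $k(n-k)+1$ summands
\cite[Section~5]{JKS}. These modules are all mutation-equivalent, and every $M_I$
occurs in one of them \cite{OPS}.
\item[(F3)] Every rigid object lies in $\add T$ for some cluster-tilting object
$T$ \cite{ZZ}. Removing one indecomposable summand from $T$ leaves exactly two
completions \cite[Theorem~5.3]{IY}. The indices of the indecomposable summands of
any cluster-tilting object form a basis of $K_0(\add T)$ \cite[Section~2.6]{DK}.
\end{enumerate}

A cluster-tilting object is \emph{reachable} if it is mutation-equivalent to
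those in (F2). An object is \emph{reachable} if it lies in $\add T$ for a
reachable $T$. Projective summands play no role in this definition.

Let $S_v$ be the simple module at $v$. Both $S_v[-1]$ and $S_v$ are reachable.
Indeed, $S_v[-1]$ is the radical of an indecomposable projective. It has rank one
and two generators, so $S_v[-2]$ has rank one too. Since $C$-modules are graded
modules over the hypersurface $x^k=y^{n-k}$, the functor $[-2]$ is a shift of
grading, and it permutes the simple modules.

\subsection{Bongartz completions}

\begin{lemma}\label{lem:completion}
Let $W,Z\in\cC$ be rigid and let $W_0\in\add W$. Suppose that $\Ext^1(W,P)=0$ and
that there is a triangle
\[
Z\to P\to W_0\to Z[1]\qquad\text{or}\qquad W_0\to P\to Z\to W_0[1].
\]
\begin{enumerate}
\item The object $P\oplus W$ is rigid.
\item If $W$ and $Z$ are reachable, then so is $P\oplus W$.
\item Two reachable cluster-tilting objects containing $W$ are joined by
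mutations that do not change $W$.
\end{enumerate}
In particular, a rigid object with reachable indecomposable summands is
reachable.
\end{lemma}

\begin{proof}
We treat the first triangle; the second is dual. The map
$\Ext^1(P,P)\to\Ext^1(Z,P)$ is injective because $\Ext^1(W_0,P)=0$. Its image
vanishes in $\Ext^1(Z,W_0)$ because $\Ext^1(P,W_0)=0$. The image therefore comes
from $\Ext^1(Z,Z)=0$. This proves (1).

The hypothesis on $P$ says that $W_0\to Z[1]$ is a right $\add W$-approximation.
Such a triangle exists for every $Z$. Its term $P=\pi Z$ is unique up to summands
in $\add W$, and is additive in $Z$. Let $T=\bigoplus_jT_j$ be cluster-tilting,
and choose a cluster-tilting object $T^\sharp$ containing $\pi T\oplus W$. The
triangle $T_j\to\pi T_j\to W_j\to T_j[1]$ shows that $T_j[1]$ has index
$[W_j]-[\pi T_j]$ with respect to $T^\sharp$. These classes form a basis, by
(F3). Hence $\add T^\sharp=\add(\pi T\oplus W)$, and omitting one $T_j$ loses at
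most one indecomposable summand.

So if $T$ and $T'$ differ by a mutation, then $T^\sharp$ and $T'^\sharp$ are equal
or differ by a mutation that keeps $W$. Also $T^\sharp=T$ when $W\in\add T$.
Applying $\sharp$ to a mutation path that starts at a reachable object containing
$W$ proves (2) and (3). For the last assertion, take $W_0=0$ and add the summands
one at a time.
\end{proof}

\subsection{Reduction modulo \texorpdfstring{$t$}{t} and trivial edges}

\begin{lemma}\label{lem:criterion}
For lattices $Y,Y'$ of ranks $r,r'$, we have $\dim\Hom(\ol Y,\ol{Y'})\ge rr'$,
with equality if and only if $\Ext^1(Y,Y')=0$. In that case
$\Hom(\ol Y,\ol{Y'})=\Hom_C(Y,Y')/t$.
\end{lemma}

\begin{proof}
Multiplication by $t$ on $Y'$ gives an exact sequence
\[
0\to\Hom_C(Y,Y')/t\to\Hom(\ol Y,\ol{Y'})\to\Ext^1(Y,Y')
\xrightarrow{t}\Ext^1(Y,Y').
\]
The $\cO$-module $\Hom_C(Y,Y')$ is free of rank $rr'$, and $\Ext^1(Y,Y')$ has
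finite length.
\end{proof}

To \emph{insert a trivial edge} at $v$, double the vertex $v$ and join the two
copies of $Y_v$ by $(x,y)=(1,t)$ or by $(x,y)=(t,1)$. This defines a fully
faithful functor $F$ to $\CM(C_{k+1,n+1})$ or to $\CM(C_{k,n+1})$, respectively.

\begin{lemma}\label{lem:trivial}
A lattice $Y$ is rigid, or reachable, if and only if $FY$ is.
\end{lemma}

\begin{proof}
The functor $F$ does not change the Hom spaces between reductions, so
Lemma~\ref{lem:criterion} gives the assertion on rigidity. Let $Q$ be the sum of
the indecomposable projectives outside the image of $F$. There are $n-k$ of them
in the first case and $k$ in the second. Counting summands shows that
$FT\oplus Q$ is cluster-tilting whenever $T$ is. By (F3), the map
$T\mapsto FT\oplus Q$ commutes with mutation. It also preserves sums of rank-one
lattices. Hence $FY$ is reachable if $Y$ is.

Conversely, suppose that $FY$ is reachable. The lattice $FY\oplus FC$ is rigid
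and has reachable summands, so it lies in $\add T_1$ for a reachable $T_1$. By
Lemma~\ref{lem:completion}(3), $T_1$ is joined to $FT\oplus Q$, with $T$ as in
(F2), by mutations that keep $FC$. Thus $T_1=FT'\oplus Q$ with $T'$ reachable, and
$Y\in\add T'$.
\end{proof}

\subsection{Peaks and short strings}

Fix a vertex $v$. Let $Y^-\subseteq Y$ be obtained by replacing $Y_v$ with
$xY_{v-1}+yY_{v+1}$. Then $Y/Y^-\simeq S_v^p$ with $p=\dim\Hom_C(Y,S_v)$. We say
that $Y$ has $p$ \emph{peaks} at $v$. It has \emph{no valley} at $v$ if the images
of $x$ and $y$ in $\ol Y_v$ intersect in zero.

\begin{lemma}\label{lem:peaks}
\begin{enumerate}
\item If $Y$ is rigid, or reachable, then so is $Y^-$.
\item If $Y$ has no valley at $v$, then the converse of \textup{(1)} holds.
\item If $Y$ is rigid, $p=1$ and $Y^-$ is reachable, then $Y$ is reachable.
\end{enumerate}
\end{lemma}

\begin{proof}
We have $\Hom_C(Y^-,S_v)=0$, so $\Ext^1(S_v[-1],Y^-)=0$ by duality. For (1), apply
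Lemma~\ref{lem:completion} to $S_v[-1]^p\to Y^-\to Y$ with $W=S_v[-1]$.

The space $\Ext^1_C(S_v,Y)=\Hom_C(S_v,Y[t^{-1}]/Y)$ is isomorphic to
$\ker x\cap\ker y\subseteq\ol Y_v$. On $\ol Y$ we have
$\ker x=\operatorname{im}y$ and $\ker y=\operatorname{im}x$, because $xy=yx=t$ is
injective on $Y$. So this space vanishes in case (2), and we apply the lemma to
$Y^-\to Y\to S_v^p$ with $W=S_v$.

In case (3), the map $\End_C(Y)\to\Hom_C(Y,S_v)$ is onto, so $\Ext^1(Y,Y^-)$
embeds in $\Ext^1(Y,Y)=0$. Apply the lemma to $Y^-\to Y\to S_v$ with $W=Y^-$.
\end{proof}

A \emph{short string} is a $C$-module that is one-dimensional at each vertex of an
interval of at most $n-1$ vertices and zero elsewhere, and in which exactly one of
$x,y$ is nonzero at each edge of the interval.

\begin{lemma}\label{lem:short}
Every short string $Z$ is reachable.
\end{lemma}

\begin{proof}
We use induction on the length, the simple modules being known. Let $S$ be the
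simple module at one end of $Z$. It is a submodule or a quotient of $Z$, but not
both, and the other term of the resulting exact sequence is a short string. The
formula of \cite[Lemma~1]{CB00} gives
\[
\dim\Ext^1_\Pi(S,Z)=\dim\Hom(S,Z)+\dim\Hom(Z,S)
-(\underline\dim\,S,\underline\dim\,Z)=1-1=0 .
\]
Hence $\Ext^1(S,Z)=0$ by (F1), and Lemma~\ref{lem:completion} applies with $W=S$.
\end{proof}

\section{Cyclic words and dilation}

\subsection{Bands and overlaps}

A \emph{word of rank $r$} is a map $w:\ZZ/rn\to\{+,-\}$ taking both values. We
think of $j\in\ZZ/rn$ as an edge from $j-1$ to $j$, lying over the edge
$j\bmod n$. Put $\varepsilon_j=0$ if $w_j=+$ and $\varepsilon_j=1$ if $w_j=-$. The
word is \emph{primitive} if it is not invariant under translation by $sn$ for any
$0<s<r$.

\begin{definition}\label{def:depth}
A lattice $Y$ of rank $r$ has \emph{depth at least $d$}, with word $w$, if there
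are $\lambda\in\kk^\times$ and elements $e_j\in Y_{j\bmod n}$ $(j\in\ZZ)$ such that
$e_{j+rn}=\lambda e_j$, the elements $e_j,e_{j+n},\dots,e_{j+(r-1)n}$ form a basis
for each $j$, and
\begin{equation}\label{eq:monomial}
xe_{j-1}\equiv t^{\varepsilon_j}e_j,\qquad
ye_j\equiv t^{1-\varepsilon_j}e_{j-1}\pmod{t^dY}.
\end{equation}
\end{definition}

For $d=1$ and $w$ primitive, \eqref{eq:monomial} describes the \emph{band module}
$B(w,\lambda)$. An \emph{overlap} from $w$ to $w'$ consists of edges $j$ of $w$
and $j'$ of $w'$, with $j\equiv j'\pmod n$, and an integer $s\ge0$, such that
\[
(w_j,w'_{j'})=(-,+),\qquad w_{j+i}=w'_{j'+i}\ \ (1\le i\le s),\qquad
(w_{j+s+1},w'_{j'+s+1})=(+,-).
\]
It defines a \emph{graph map}, which sends $e_{j+i}$ to $e'_{j'+i}$ for
$0\le i\le s$. Let $c(w,w')$ be the number of overlaps.

We recall the structure of finite-dimensional nilpotent modules over $\Pi/(t)$.
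They are direct sums of string modules and band modules $B(w,\lambda,m)$, where
$m$ is the size of a Jordan block \cite{GP,BR}. Moreover, by \cite{CB89,Krause}:
\begin{itemize}
\item the graph maps form a basis of $\Hom(B(w,\lambda),B(w',\lambda'))$ if the
two bands are not isomorphic;
\item $\dim\End B(w,\lambda,m)=m+m^2c(w,w)$;
\item the same description by graph maps applies to string modules, where the
sign condition on a string is dropped at its ends.
\end{itemize}

\begin{lemma}\label{lem:band}
A rigid indecomposable lattice $Y$ of rank $r$ has depth at least one. Its word is
primitive, and $c(w,w)=r^2-1$.
\end{lemma}

\begin{proof}
By Lemma~\ref{lem:criterion}, $\End\ol Y=\End_C(Y)/t$ is local of dimension $r^2$.
So $\ol Y$ is indecomposable. It is not a string module, because the condition
$\ker x=\operatorname{im}y$ fails at the right end of a string. Hence
$\ol Y=B(w,\lambda,m)$, where $w$ is primitive of rank $r_0=r/m$. The equation
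$m+m^2c(w,w)=m^2r_0^2$ forces $m=1$.
\end{proof}

\subsection{Orderings}

An \emph{ordering} of one word, or of a pair of words, is a total order on the
edges lying over $a$, for each $a\in\ZZ/n$, in which the $+$ edges lie above the
$-$ edges. An \emph{inversion} is a pair $\{j,j'\}$ of edges over the same $a$
whose relative order differs from that of $\{j+1,j'+1\}$. If the edges are drawn
at the corresponding heights, the inversions are the crossings. The \emph{left
ordering} of a primitive word compares the sequences
$(w_j,w_{j-1},w_{j-2},\dots)$ lexicographically, with $+>-$.

\begin{lemma}\label{lem:ordering}
An ordering of $w$ has at least $c(w,w)$ inversions, and the left ordering has
exactly $c(w,w)$. An ordering of a pair $w,w'$ has at least $c(w,w')+c(w',w)$
inversions between an edge of $w$ and an edge of $w'$.
\end{lemma}

\begin{proof}
In an overlap, $j$ lies below $j'$ and $j+s+1$ lies above $j'+s+1$. So
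$\{j+i,j'+i\}$ is an inversion for some $0\le i\le s$. This pair determines the
overlap: go back to the last disagreement of signs, and forward to the next one.
This gives both inequalities. In the left ordering, $\{j,j'\}$ is an inversion
exactly when the signs at $j+1,j'+1$ disagree, in the sense opposite to the
previous disagreement. So every inversion ends an overlap.
\end{proof}

\subsection{Dilation}

\begin{lemma}\label{lem:dilation}
\begin{enumerate}
\item For lattices $Y,Y'$, we have $\Ext^1(Y,Y')=0$ if and only if
$\Ext^1(Y^{(d)},Y'^{(d)})=0$.
\item If $Y$ is rigid and indecomposable, then $Y^{(d)}$ is rigid and
indecomposable, and has depth at least $d$.
\end{enumerate}
\end{lemma}

\begin{proof}
At each edge, choose bases of the two adjacent lattices in which $x$ is diagonal
with entries $1$ and $t$. In these bases, \eqref{eq:dilation} repeats the edge $d$
times. Modulo $t$, the edge is a sum of copies of the strings $+$ and $-$, and its
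dilation is the corresponding sum of the strings $+^d$ and $-^d$.

Each of the four Hom spaces between $+^d$ and $-^d$ is one-dimensional. The
generators are the two identities, a map $+^d\to-^d$ supported at the left end,
and a map $-^d\to+^d$ supported at the right end. Their restrictions to the two
ends do not depend on $d$. The changes of basis at the original vertices have the
same reductions before and after dilation. Hence dilation preserves the Hom spaces
between reductions, and (1) follows from Lemma~\ref{lem:criterion}.

For (2), take elements $e_j$ as in Lemma~\ref{lem:band}. Put
\[
(f_{j-1},f'_j)=(e_{j-1},xe_{j-1})\ \text{ if }w_j=+,\qquad
(f_{j-1},f'_j)=(ye_j,e_j)\ \text{ if }w_j=-.
\]
Then $xf_{j-1}=t^{\varepsilon_j}f'_j$ exactly, and $f_j\equiv f'_j\equiv e_j$
modulo $t$. After base change these congruences hold modulo $t^d$. So $Y^{(d)}$
has depth at least $d$, with the word obtained by repeating each letter of $w$
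exactly $d$ times. This word is primitive, so $Y^{(d)}$ is indecomposable.
\end{proof}

\section{Lattices with a block}

\subsection{Blocks}

\begin{definition}
A \emph{block} of a lattice $Y$ of rank $r$ is a run of consecutive edges,
together with bases $e_1,\dots,e_r$ of the lattices at its vertices, with the
following property. Each of its edges has a \emph{height} $m\in\{0,\dots,r\}$ such
that $xe_i=e_i$ for $i\le m$ and $xe_i=te_i$ for $i>m$. The other edges are
\emph{free}. If there are none, we allow different bases at the two ends of the
run.
\end{definition}

The vectors $e_i$ form \emph{strand $i$}, which has sign $+$ exactly at the edges
of height at least $i$. Let $\mu_i$ be the number of these edges. The \emph{gaps}
$\mu_i-\mu_{i+1}$, for $1\le i<r$, count the edges of height $i$. Trivial edges
can be inserted into a block with heights $r$ and $0$, without changing the gaps.

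\begin{lemma}\label{lem:block}
Let $Y$ have a block.
\begin{enumerate}
\item The heights can be permuted arbitrarily, without changing the lattices at
the ends of the block and without affecting rigidity or reachability.
\item For $i\ne j$, the restriction of $Y$ to the block has an endomorphism from
strand $j$ to strand $i$. It sends $e_j$ to $e_i$ at the right end if $i<j$, and
at the left end if $i>j$.
\item If all gaps are positive, every automorphism of the restriction of $\ol Y$
to the block lifts to the restriction of $Y$.
\item If all gaps are at least $g$, the same edges form a block with all gaps at
least $g$ in each direct summand of $Y$.
\end{enumerate}
\end{lemma}

\begin{proof}
Suppose that two consecutive edges have heights $m<m'$. At their common vertex
there is no valley, and the peaks are the strands $m+1,\dots,m'$. Passing to $Y^-$
multiplies these basis vectors by $t$, which exchanges the heights. So (1) follows
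from Lemma~\ref{lem:peaks}.

Let $i<j$. At each vertex send $e_j$ to $t^ue_i$, where $u$ counts the edges to
the right of the vertex at which the two strands disagree. This commutes with $x$
and $y$, because strand $i$ has sign $+$ at every such edge. For $i>j$, count the
edges to the left. This proves (2).

If all gaps are positive, there is exactly one graph map between the reductions of
any two distinct strands. It is supported on the last or the first run of
agreement, so it is the reduction of the map in (2). Thus every endomorphism
lifts, and a lift of an automorphism is an automorphism. This proves (3).

Finally, by the Krull--Schmidt theorem, the restriction of a summand is isomorphic
to a sum of some of the strands. Its gaps are sums of consecutive gaps of $Y$.
\end{proof}

We say that a rigid lattice $Y$ \emph{reduces to} $Y'$ if $Y'$ is rigid, has the
same rank, and its reachability implies that of $Y$.

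\subsection{Absorbing and balancing}

\begin{lemma}[Absorbing an edge]\label{lem:absorb}
Let $Y$ be rigid, with a free edge and a block whose gaps are positive. Then $Y$
reduces to a lattice with a block that has one free edge fewer, and in which $\mu$
is replaced by $\mu+\one_I$ for some $I\subseteq\{1,\dots,r\}$.
\end{lemma}

\begin{proof}
Let $v$ be the right end of the block. By Lemma~\ref{lem:block}(2), we may apply
any constant upper triangular change of basis at $v$. So we may assume that the
image of $y$ in $\ol Y_v$ is spanned by basis vectors. The first free edge is then
diagonal too, with sign $+$ on some set $I$ of strands.

If $I$ is an initial segment, this edge extends the block. Otherwise let
$i=\max I\ge2$, and move an edge of height $i-1$ to the right end of the block.
Strand $i$ is now the only peak at $v$. By Lemma~\ref{lem:peaks}, $Y$ reduces to
$Y^-$. In $Y^-$ that edge has height $i$, and $I$ has become $I\setminus\{i\}$.
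Repeat until $I$ is an initial segment. Each height is needed at most once, and
the number of $+$ signs on each strand never changes.
\end{proof}

Call a block \emph{spread} if it consists of a left, a middle and a right part,
each containing edges of all heights $0,\dots,r$. If all gaps are at least $3$, we
can make the block spread by inserting trivial edges and permuting the heights.

Let $Y$ be rigid and indecomposable, with a spread block and a free edge. The word
$w$ of $Y$ passes through the block $r$ times. By the Krull--Schmidt theorem, the
sign patterns of these passes are those of the $r$ strands. By
Lemma~\ref{lem:block}(3), we may assume that the bases of the block reduce to the
basis of the band $\ol Y$, up to scalars. Let $\sigma(i)$ be the strand of the
pass that follows strand $i$. Since $w$ is a single cyclic word, $\sigma$ is an
$r$-cycle.

\begin{lemma}[Balancing]\label{lem:balance}
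In this situation, with $r\ge2$, let $1\le i\le r$. Then $Y$ reduces to a lattice
with a block on the same edges, in which $\mu$ is replaced by
$\mu+\one_i-\one_{\sigma(i)}$.
\end{lemma}

\begin{proof}
Let $p$ be an edge of $w$ on strand $i$, lying over an edge of height $i-1$ in the
right part. Let $q>p$ be an edge of the next pass, lying over an edge of height
$\sigma(i)$ in the left part. Then $w_p=-$ and $w_q=+$. So the vertices
$p,\dots,q-1$ span a quotient $\pi:\ol Y\to Z$. The module $Z$ vanishes in the
interior of the middle part, so it is a short string.

Let $Y'$ be the kernel of $Y\to Z$. On the block, $Y'$ is obtained by multiplying
by $t$ the basis vectors that survive in $Z$. Hence $Y'$ has a block in which the
two chosen edges have heights $i$ and $\sigma(i)-1$. This changes $\mu$ as stated.

We claim that every graph map $g:\ol Y\to Z$ lies in $\pi\End(\ol Y)$. If $g$
matches each vertex with itself, then $g=\pi$. Otherwise it matches an interval of
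$Z$ with a nontrivial translate of that interval in $w$.

Suppose that this interval contains the left end of $Z$. The source has sign $-$
over the edge of $p$, so it runs along a strand $i'>i$. Continue both strands to
the left. They first disagree no later than in the middle part, and there the
source has sign $-$ and the target has sign $+$.

Similarly, suppose that the interval contains the right end of $Z$. The source has
sign $+$ over the edge of $q$, so it runs along a strand $i''<\sigma(i)$. Continue
both strands to the right. They first disagree no later than in the middle part,
with source sign $+$ and target sign $-$.

Thus $g$ extends to an overlap from $w$ to $w$. The added target vertices lie
outside $Z$, so its graph map $\widetilde g$ satisfies $\pi\widetilde g=g$. This
proves the claim.

By Lemma~\ref{lem:criterion}, the map $\End_C(Y)\to\Hom_C(Y,Z)$ is therefore onto.
Hence $\Ext^1(Y,Y')=0$. The object $Z$ is reachable, by Lemma~\ref{lem:short}.
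Applying Lemma~\ref{lem:completion}(1) to $Z[-1]\to Y'\to Y$, with $W=Y$, shows
that $Y'$ is rigid. Applying Lemma~\ref{lem:completion}(2) to $Y'\to Y\to Z$, with
$W=Y'$, shows that $Y$ is reachable if $Y'$ is.
\end{proof}

\subsection{Reachability in the presence of a block}

Put $g(r)=2+r(r+1)/2$. Thus $g(1)=3$ and $g(r)=g(r-1)+r$.

\begin{theorem}\label{thm:block}
A rigid lattice of rank $r$ that has a block with all gaps at least $g(r)$ is
reachable.
\end{theorem}

\begin{proof}
We use induction on $r$. The case $r=1$ is (F2), so let $r\ge2$ and
$\gamma=g(r)$. Permute the heights and shorten the block so that every gap equals
$\gamma$. Put $\nu_i=\mu_i+\gamma i$, which is now independent of $i$. We perform a
sequence of reductions that preserves the inequality
\begin{equation}\label{eq:osc}
\max\nu-\min\nu\le r .
\end{equation}
This inequality implies that all gaps are at least $\gamma-r=g(r-1)\ge3$. It also
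implies that there is a free edge. Otherwise the elementary divisors of $x^n$
would be distinct, contrary to \eqref{eq:closed}.

At each stage, first make the block spread. This adds a constant to $\nu$. If the
lattice is decomposable, its summands are reachable by Lemma~\ref{lem:block}(4)
and induction. The lattice is then reachable by Lemma~\ref{lem:completion}, and we
are done. Otherwise the $r$-cycle $\sigma$ is defined, and there are two cases.

If $\nu_{\sigma(i)}\ge\nu_i+2$ for some $i$, apply Lemma~\ref{lem:balance}. This
preserves \eqref{eq:osc} and the number of free edges, and it decreases
$\sum_{i<j}(\nu_i-\nu_j)^2$.

If $\nu_{\sigma(i)}\le\nu_i+1$ for all $i$, then going around the cycle gives
$\max\nu-\min\nu\le r-1$. Apply Lemma~\ref{lem:absorb}. This preserves
\eqref{eq:osc} and decreases the number of free edges.

The two cases cannot recur indefinitely, so we arrive at a decomposable lattice.
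\end{proof}

\section{Opening a block and the main result}

\subsection{Changing heights}

Let $Y$ be rigid and indecomposable, of rank $r\ge2$ and depth at least $r^4$. Put
\[
\gamma=g(r),\qquad h=\lfloor r/2\rfloor,\qquad D=\gamma(h+1).
\]
At one vertex insert $D$ trivial edges of each kind. By Lemma~\ref{lem:trivial},
it suffices to prove that the new lattice is reachable. We again call it $Y$, and
write $w$ for its word and $n$ for the number of edges.

The $2D$ new edges form a block with heights $0$ and $r$, on which
\eqref{eq:monomial} holds exactly. The left ordering of $w$ orders the $r$ passes
in the same way over all these edges. We number the strands from top to bottom in
this order. By Lemmas~\ref{lem:band} and~\ref{lem:ordering}, the left ordering has
$r^2-1$ inversions.

Let $m=(m_a)$ assign a height to each edge of the block, with $\sum_am_a=Dr$. Let
$w[m]$ be the word that has these heights in the block and agrees with $w$
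elsewhere. It is primitive, because deleting the block leaves a primitive word.
Let $|m|$ be the number of edges at which $w$ has sign $-$ and $w[m]$ has sign
$+$. The two words have equally many $+$ signs. So there is a function
$\varphi_m:\ZZ/rn\to\ZZ$, unique up to a constant, with
\[
\varphi_m(j)-\varphi_m(j-1)=\varepsilon_j-\varepsilon_j[m],
\]
and $\max\varphi_m-\min\varphi_m\le|m|$. Define
\[
Y[m]=\sum_j\cO\,t^{\varphi_m(j)}e_j\subseteq Y[t^{-1}].
\]

\begin{lemma}\label{lem:heights}
Assume that $|m|<r^4$.
\begin{enumerate}
\item $Y[m]$ is a rigid lattice with word $w[m]$, and it has a block with
heights $m$.
\item If $m'=m+\one_a-\one_b$, with $a\ne b$ and $|m'|<r^4$, then
$\Ext^1(Y[m],Y[m'])=0$.
\end{enumerate}
\end{lemma}

\begin{proof}
The elements $t^{\varphi_m(j)}e_j$ satisfy \eqref{eq:monomial} for $w[m]$, with
error terms in $t^{r^4-|m|}Y[m]$ and with no error on the block. So $Y[m]$ is a
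lattice with reduction $B(w[m],\lambda)$. The left ordering of $w$ is also an
ordering of $w[m]$. Hence $c(w[m],w[m])\le r^2-1$ by Lemma~\ref{lem:ordering}, and
$Y[m]$ is rigid by Lemma~\ref{lem:criterion}.

For (2), the word $w[m']$ arises from $w[m]$ by changing one edge $p$ from $-$ to
$+$ and one edge $q$ from $+$ to $-$. Order the edges of both words by the left
ordering of $w$, keeping the two copies of each edge adjacent. Put the copy in
$w[m']$ on top at the edges in the cyclic interval $[p,q)$, and underneath at the
others. This is an ordering of the pair.

Each inversion of $w$ gives two inversions between the two words, and there are
two more between copies of the same edge. The two bands are not isomorphic, since
$m\ne m'$. So the dimensions of the two Hom spaces between them add up to at most
$2(r^2-1)+2=2r^2$. Each is at least $r^2$, so both equal $r^2$. Now apply
Lemma~\ref{lem:criterion}.
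\end{proof}

\begin{lemma}[Exchange step]\label{lem:exchange}
Let $|m|+2<r^4$ and $1\le i<j\le r$. Suppose that the block has edges $a<a'$ of
height $i-1$ and edges $b<b'$ of height $j$. If
\[
U=Y[m+\one_a-\one_{b'}]\qquad\text{and}\qquad U'=Y[m+\one_{a'}-\one_b]
\]
are reachable, then so is $Y[m]$.
\end{lemma}

\begin{proof}
Let $p,p'$ be the edges of strand $i$ over $a,a'$, and let $q,q'$ be the edges of
strand $j$ over $b,b'$. The two strands are different passes through the block, so
these edges have the cyclic order $p,p',q,q'$. Consider the vertex intervals
$J=[p,q')$ and $J'=[p',q)\subset J$, and put
$V=Y[m+\one_a+\one_{a'}-\one_b-\one_{b'}]$.

After normalizing the constants, the lattices $U$, $U'$ and $V$ are given by
$\varphi_m$ plus $\one_J$, $\one_{J'}$ and $\one_J+\one_{J'}$, respectively. We
have
\[
\min(0,\one_J+\one_{J'}-1)=\one_J-1,\qquad
\max(0,\one_J+\one_{J'}-1)=\one_{J'}.
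\]
So $Y[m]+t^{-1}V=t^{-1}U$ and $Y[m]\cap t^{-1}V=U'$. This gives an exact sequence
\begin{equation}\label{eq:exchange}
0\longrightarrow U'\longrightarrow Y[m]\oplus V\longrightarrow U\longrightarrow0 .
\end{equation}
By Lemma~\ref{lem:heights}(2), $\Ext^1(U',Y[m]\oplus V)=0$. Now apply
Lemma~\ref{lem:completion}(2) with $W=U'$ and $Z=U$.
\end{proof}

\subsection{Proofs of the theorems}

\begin{proof}[Proof of Theorem~\ref{thm:depth}]
The case $r=1$ is (F2). Let $r\ge2$, and keep the notation above. A \emph{move of
type $s$} raises one edge from height $s-1$ to $s$, and lowers one edge from
height $r+1-s$ to $r-s$. Start from the heights of $Y$. For $s=1,\dots,h$ in turn,
perform $\gamma(h+1-s)$ moves of type $s$, choosing the edges arbitrarily.

When the moves of type $s$ begin, each of the heights $s-1$ and $r+1-s$ occurs
$\gamma(h+2-s)$ times. When they end, each occurs $\gamma$ times. So before every
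move there are at least two edges of each of these heights. After the last move,
every height $1,\dots,r-1$ occurs at least $\gamma$ times.

The total number of moves is $N=\gamma h(h+1)/2$. Since $\gamma\le r^2+1$ and
$h(h+1)/2\le r^2/4$, we have $N+1<r^4$. A height function obtained after $u$ moves
satisfies $|m|\le u$.

We show by descending induction on $u$ that $Y[m]$ is reachable for every $m$
obtained after $u$ moves. For $u=N$ this follows from Lemma~\ref{lem:heights}(1)
and Theorem~\ref{thm:block}. Let $u<N$, and let the next move have type $s$. Apply
Lemma~\ref{lem:exchange} with $i=s$ and $j=r+1-s$. Both $U$ and $U'$ are obtained
after $u+1$ moves, so they are reachable, and hence so is $Y[m]$. The case $u=0$
is the theorem.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
If $Y^{(d)}$ is reachable, it is rigid, and $Y$ is rigid by
Lemma~\ref{lem:dilation}(1). Conversely, suppose that $Y$ is rigid. Then $Y^{(d)}$
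is rigid. By Lemma~\ref{lem:dilation}(2), the dilation of each indecomposable
summand of $Y$ is rigid and indecomposable, of rank at most $r$ and depth at least
$r^4$. It is reachable by Theorem~\ref{thm:depth}. Hence $Y^{(d)}$ is reachable by
Lemma~\ref{lem:completion}. The last assertion follows because the cluster
character of \cite[Section~9]{JKS} sends reachable modules to cluster monomials.
\end{proof}

\begin{remark}\label{rem:gap}
Depth is used only in Section~5.1, to ensure that the modules in
\eqref{eq:exchange} are lattices with the predicted words. When the depth runs
out, $U$ and $U'$ may decompose, and $V$ need not be stable under $x$ and $y$. A
replacement for Lemma~\ref{lem:exchange} in that situation is what this method
lacks for the full conjecture.
\end{remark}

\end{document}
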